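\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\Dh}{\widehat D}
\title{Pathwise large deviations of Gram and Wishart determinants by Laplace's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Summary.} {\small We give a short proof of Rouault's large deviation principle for the process of log-determinants in the uniform Gram ensemble. After polygonal interpolation, the law of the path has a density proportional to $e^{-(n-1)^2I}$ with respect to a random walk with i.i.d.\ steps, where $I$ is the rate function itself. Both bounds follow from this identity. The original statement needs one correction: we show that it fails on the space of c\`adl\`ag paths. It holds, with the same rate function and the same test measures, once right-continuity is no longer imposed. The argument also covers the Wishart ensemble.}

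\medskip
\noindent{\bf A.M.S. Classification.} 60F10, 60B20, 15B52.

\section{Introduction}

Let $b_1,\dots,b_n$ be independent standard Gaussian vectors of $\R^n$. For $r\le n$, let $B_{n,r}$ be the matrix with columns $b_1,\dots,b_r$, and let $\widetilde B_{n,r}$ be the matrix with columns $b_k/\|b_k\|$, $k\le r$. The matrices $\widetilde B_{n,r}'\widetilde B_{n,r}$ and $B_{n,r}'B_{n,r}$ form the uniform Gram ensemble and the Wishart ensemble. The determinant of the first is the Hadamard ratio of $b_1,\dots,b_r$, and is at most $1$. For $t\in[0,1)$ and $r=\lfloor nt\rfloor$ we set
\[
\Upsilon_n(t)=\log\det\big(\widetilde B_{n,r}'\widetilde B_{n,r}\big),\qquad
\Xi_n(t)=\log\det\big(\tfrac1nB_{n,r}'B_{n,r}\big),
\]
with value $0$ when $r=0$.

Rouault \cite{R05} studied these processes as $n\to\infty$. His laws of large numbers and fluctuation theorems come from moment estimates, and we do not revisit them. Our subject is his central result, the large deviation principle (LDP) for the paths of $\Upsilon_n/n$ at scale $n^2$ \cite[Theorem 4.4]{R05}. The original proof takes the limit of cumulant generating functions by Binet's formula and computes its dual by a theorem of Rockafellar. It then proves exponential tightness, approximates by exposed points in three stages, and passes to a projective limit.

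None of these steps is needed. The rate function can be read exactly, for each $n$, in the joint density of the increments. The upper bound follows by bounding this density by its supremum, and the lower bound by integrating it over one cube. The normalizing constant is never computed.

The theorem cannot be proved exactly as printed. On c\`adl\`ag paths, in the topology of \cite{R05}, the rate function is not good and the upper bound fails for some closed sets (Proposition \ref{false}). The reason is that a jump located just after a time $t$ may converge to a jump which is not right-continuous. We add such limits to the path space and prove the full LDP there. The scale, the test measures and the rate of each c\`adl\`ag path are unchanged.

Section \ref{dec} recalls Bartlett's decomposition. The results are stated in Sections \ref{gram} and \ref{wish}, and Section \ref{ext} treats other values of the Dyson parameter. The proofs are in Sections \ref{pgram} and \ref{pwish}. We use the terminology of \cite{DZ} and the functions
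\[
\J(x)=x\log x-x+1,\qquad
{\bf H}(x|p)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}.
\]

We close with some comments on earlier work. The proof in \cite{R05} builds on \cite{GRZ,GL}, and its results were extended to Jacobi and $\beta$-ensembles in \cite{R07}. Later work on related processes \cite{NNR,DT} and on fixed-time marginals \cite{GKT} also goes through cumulant generating functions. Rate functions with a singular part appear in \cite{LS}; see \cite{V} for the choice of topology in that setting. Laplace's method at scale $n^2$, with a negligible reference measure, is the method of Ben Arous and Guionnet \cite{BG} for eigenvalues. General versions for empirical measures are in \cite{Be,GZ}. We borrow this scheme, though no theorem from these papers. Lemma \ref{top} is the classical description of Helly's space \cite{Ke}, and Lemma \ref{lsc} is a standard averaging argument in the style of \cite{Se}. The contribution here is the identity (\ref{gibbs}), the proof drawn from it, and the correction of the path space.

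\section{Decompositions}\label{dec}

Let $R_k$ be the distance from $b_k$ to the span of $b_1,\dots,b_{k-1}$, and let $h_k=R_k^2/\|b_k\|^2$, so that $h_1=1$. Gram--Schmidt orthogonalization gives
\[
\Upsilon_n(t)=\sum_{k\le nt}\log h_k,\qquad \Xi_n(t)=\sum_{k\le nt}\log (R_k^2/n).
\]
Given $b_1,\dots,b_{k-1}$, the squared norms of the projections of $b_k$ on their span and on its orthogonal complement are independent, with laws $\chi^2_{k-1}$ and $\chi^2_{n-k+1}$. These laws do not depend on the conditioning. We obtain Bartlett's decomposition \cite{Ba}: the $R_k^2$ are independent, the $h_k$ are independent, and
\begin{equation}\label{bart}
R_k^2\sim\chi^2_{n-k+1},\qquad h_k\sim{\rm beta}\Big(\frac{n-k+1}2,\frac{k-1}2\Big)\quad(k\ge2).
\end{equation}

\section{Determinants in the uniform Gram ensemble}\label{gram}

Let $\Dh$ be the space of real functions on $[0,1)$ which vanish at $0$ and have finite one-sided limits at each point. Let $\mathcal M_<$ be the space of finite signed measures with compact support in $[0,1)$. We give $\Dh$ the topology $\sigma=\sigma(\Dh,\mathcal M_<)$ generated by the maps $v\mapsto\int v\,d\mu$. The subspace $D$ of right-continuous functions, with the induced topology, is the space used in \cite{R05}.

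Let $\V$ be the set of nondecreasing elements of $\Dh$. To $u\in\V$ we attach the measure $du$ with $du([0,t])=u(t+)$. By Lebesgue's theorem $u'$ exists a.e., and $du=u'\,dt+du_s$ with $du_s\ge0$ singular. Set
\begin{equation}\label{rate}
I^G(-u)=\frac12\int_0^1{\bf H}\big(1-t\,\big|\,e^{-u'(t)}\big)\,dt+\frac12\int_{[0,1)}(1-t)\,du_s(t),
\end{equation}
and $I^G(v)=\infty$ if $-v\notin\V$. On $D$ this is the rate function $I^G_{[0,1)}$ of \cite{R05}. It is nonnegative, and it vanishes at $-u_*$, where $u_*(t)=\J(1-t)$, because $u_*'(t)=-\log(1-t)$.

\begin{theo}\label{main}
The sequence $\{\Upsilon_n/n\}$ satisfies the LDP in $(\Dh,\sigma)$ at scale $n^2$, with good rate function $I^G$.
\end{theo}

\begin{cor}\label{cor}
\begin{enumerate}
\item Let $A\subset D$ be a Borel set, with interior $A^\circ$ in $D$ and closure $\widehat A$ in $\Dh$. The lower and upper limits of $n^{-2}\log\PP(\Upsilon_n/n\in A)$ lie between $-\inf_{A^\circ}I^G$ and $-\inf_{\widehat A}I^G$. In particular, in $D$ the lower bound holds for all open sets and the upper bound for all compact sets.
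\item For $0<T<1$, the sequence $\{\Upsilon_n(T)/n\}$ satisfies the LDP in $\R$ at scale $n^2$, with good rate function $\xi\mapsto\inf\{I^G(v):v\in D,\ v(T)=\xi\}$.
\end{enumerate}
\end{cor}

The remaining assertions of \cite[Theorem 4.4]{R05} are false.

\begin{prop}\label{false}
The set $\{v\in D:I^G(v)\le1/4\}$ is not compact. Moreover, there is a closed subset $F$ of $D$ such that
\[
\inf_FI^G=\infty,\qquad \liminf_n n^{-2}\log\PP(\Upsilon_n/n\in F)\ge-\tfrac12 .
\]
\end{prop}

The added points are implicit in the original proof. Its compact sets are balls in the dual of the space of left-continuous functions of bounded variation. This dual contains functionals such as $\varphi\mapsto\varphi(t+)$, which are not measures.

\section{Determinants in the Wishart ensemble}\label{wish}

Let $\K$ be the set of functions $u=f-g$, where $f\in\V$ and $g$ is locally absolutely continuous on $[0,1)$ with $g(0)=0$. For such $u$ put $du_s=df_s$ and
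\begin{equation}\label{rateW}
I^W(-u)=\frac12\int_0^1\big[e^{-u'}-1+(1-t)u'+\J(1-t)\big]dt+\frac12\int_{[0,1)}(1-t)\,du_s .
\end{equation}
Set $I^W(v)=\infty$ if $-v\notin\K$. The bracket is nonnegative and vanishes for $u=u_*$. On $D$ this is the rate function of \cite[Theorem 5.5]{R05}.

\begin{theo}\label{mainW}
The sequence $\{\Xi_n/n\}$ satisfies the LDP in $(\Dh,\sigma)$ at scale $n^2$, with good rate function $I^W$.
\end{theo}

\section{Extensions}\label{ext}

In the $\beta$-Gram model of \cite{R07}, both parameters of the beta law in (\ref{bart}) are multiplied by $\beta>0$. The values $\beta=2,4$ correspond to complex and quaternionic entries. Theorem \ref{main} then holds at scale $\beta n^2$. Indeed, (\ref{gibbs}) below holds with $\beta N^2$ in place of $N^2$ and with $m(dx)$ proportional to $e^{-\beta x/4}(1-e^{-x})^{\beta/4-1}dx$. This density is at least $\kappa_\delta e^{-\beta x/4}$ on $[\delta,\infty)$ for some $\kappa_\delta>0$, and the rest of the proof needs no other property of $m$.

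\section{Proofs of Section \ref{gram}}\label{pgram}

We change signs and work in $\V$, with $E(u)=I^G(-u)$. Let
\[
\psi(x)=-\log(1-e^{-x})=\sum_{k\ge1}e^{-kx}/k .
\]
This is a convex, decreasing, continuous map from $[0,\infty)$ to $(0,\infty]$. We have
\[
{\bf H}(1-t|e^{-x})=(1-t)x+t\psi(x)+t\log t+(1-t)\log(1-t),
\]
and $\int(1-t)\,du=\int_0^1u\,dt$ by Tonelli's theorem. The singular part therefore disappears from (\ref{rate}):
\begin{equation}\label{E}
E(u)=\frac12\int_0^1\big[u(t)+t\,\psi(u'(t))\big]\,dt-\frac14 .
\end{equation}

\subsection{The law of the path}

Put $N=n-1$ and $X_j=-\log h_{j+1}$ for $1\le j\le N$. For $x\in[0,\infty)^N$, let $p_x\in\V$ be the polygonal path with slope $x_j$ on $(\frac{j-1}N,\frac jN)$. Let $s_x\in\V$ be the step path
\begin{equation}\label{step}
s_x(t)=\frac Nn\,p_x\Big(\frac{k_n(t)}N\Big),\qquad k_n(t)=(\lfloor nt\rfloor-1)^+\in(Nt-2,Nt].
\end{equation}
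Then $-\Upsilon_n/n=s_X$. By (\ref{bart}), the density of $X_j$ on $(0,\infty)$ is proportional to
\begin{multline*}
e^{-(N-j+1)x/2}(1-e^{-x})^{j/2-1}\\
=\exp\Big(-\tfrac12\big[(N-j+\tfrac12)x+(j-\tfrac12)\psi(x)\big]\Big)\cdot e^{-x/4}(1-e^{-x})^{-3/4}.
\end{multline*}
The last factor is integrable and does not depend on $j$ or $n$. Let $m$ be the probability measure on $(0,\infty)$ with density proportional to it. The coefficients $N-j+\frac12$ and $j-\frac12$ are $N^2$ times the integrals of $1-t$ and $t$ over $(\frac{j-1}N,\frac jN)$. Taking the product over $j$, we get
\begin{equation}\label{gibbs}
\boxed{\ \PP(X\in dx)=Z_n^{-1}\,e^{-N^2E(p_x)}\,m^{\otimes N}(dx).\ }
\end{equation}
The normalizing constant satisfies $Z_n\le1$, since $E\ge0$.

\subsection{The rate function is good}

\begin{lem}\label{top}
On $\V$, the topology $\sigma$ is that of pointwise convergence, and it is first countable. The sets $\V_c=\{u\in\V:\int_0^1u\le c\}$ are compact, hence sequentially compact.
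\end{lem}

\begin{proof}
By monotonicity, a net in $\V$ converges pointwise to $u\in\V$ as soon as it does so at the rationals and at the countably many jumps of $u$. So the pointwise topology is first countable. A pointwise convergent sequence in $\V$ is bounded on each $[0,T]$, $T<1$, so it converges for $\sigma$ by dominated convergence. Conversely, $\mathcal M_<$ contains the Dirac masses. Finally, $\V_c$ is closed by Fatou's lemma and lies in the compact product $\prod_t[0,c/(1-t)]$.
\end{proof}

\begin{lem}\label{lsc}
If $u_k,u\in\V$ and $u_k\to u$ a.e., then $E(u)\le\liminf E(u_k)$.
\end{lem}

\begin{proof}
Fatou's lemma handles the term $\int u$ in (\ref{E}). For the other term, set
\[
K(u)=\int_0^1t\,\psi(u'(t))\,dt,\qquad
K_\varepsilon(u)=\int_0^{1-\varepsilon}t\,\psi\Big(\frac{u(t+\varepsilon)-u(t)}\varepsilon\Big)dt .
\]
Since $u(t+\varepsilon)-u(t)\ge\int_t^{t+\varepsilon}u'$ and $\psi$ is convex and decreasing, Jensen's inequality bounds the last integrand by $\varepsilon^{-1}\int_t^{t+\varepsilon}r\,\psi(u'(r))\,dr$. Thus $K_\varepsilon\le K$ on $\V$. Two more applications of Fatou's lemma give
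\[
K_\varepsilon(u)\le\liminf_kK_\varepsilon(u_k)\le\liminf_kK(u_k),\qquad K(u)\le\liminf_{\varepsilon\to0}K_\varepsilon(u).\qedhere
\]
\end{proof}

By these lemmas and (\ref{E}), the set $\{E\le c\}$ is a closed subset of $\V_{2c+1/2}$. It is therefore compact.

\subsection{Upper bound}\label{up}

Let $F\subset\V$ be closed, and let $c_n=\inf\{E(p_x):s_x\in F\}$. By (\ref{gibbs}),
\[
Z_n\,\PP(s_X\in F)\le e^{-N^2c_n}.
\]
We claim that $c:=\liminf c_n\ge\inf_FE$, and we may assume $c<\infty$. Along a subsequence, choose vectors $x$ whose paths $s_n=s_x$ and $p_n=p_x$ satisfy $s_n\in F$ and $E(p_n)\to c$. By (\ref{step}), for $t<t'<1$ and $n$ large,
\[
s_n\le p_n,\qquad p_n(t)\le\tfrac nN\,s_n(t').
\]
The first inequality puts $s_n$ in $\V_{2c+1}$ eventually, so a further subsequence converges pointwise to some $u\in F$. The two inequalities then show that $p_n\to u$ at every continuity point of $u$. Lemma \ref{lsc} gives $E(u)\le c$, which proves the claim. Hence
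\begin{equation}\label{UB}
\limsup_nN^{-2}\log\big[Z_n\,\PP(s_X\in F)\big]\le-\inf_FE .
\end{equation}

\subsection{Lower bound}\label{low}

Let $O\subset\V$ be open and let $u\in O$ with $E(u)<\infty$. By Lemma \ref{top} there is a finite set $S\subset(0,1)$ such that, for all small $\delta>0$, the set $O$ contains every $w\in\V$ with $|w-u|\le3\delta$ on $S$.

We sample $u$ on a grid which pauses at the points of $S$. For $n$ large, put $\tau_0=0$ and, for $1\le j\le N$,
\[
\tau_j=\begin{cases}\theta&\text{if $|j-N\theta|\le2$ for some $\theta\in S$},\\ (j-1)/N&\text{otherwise.}\end{cases}
\]
This sequence is nondecreasing. Let $y_j=N\big(u(\tau_j)-u(\tau_{j-1})\big)\ge0$, so that $p_y(j/N)=u(\tau_j)$. Then:
\begin{itemize}
\item[(a)] $s_y(\theta)=\frac Nnu(\theta)$ for $\theta\in S$, by (\ref{step}).
\item[(b)] $\int_0^1p_y\le\frac1N\sum_{j=1}^Nu(\tau_j)\le\int_0^1u+O(1/N)$. Indeed, apart from at most $5|S|$ bounded terms, the sum is a lower Riemann sum of $u$.
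\item[(c)] $p_y'\to u'$ a.e. Indeed, for irrational $t\notin S$ and $n$ large, $p_y'(t)$ is the difference quotient of $u$ over an interval of length $1/N$ lying within $2/N$ of $t$.
\end{itemize}

Consider the cube $C_n=\prod_j[y_j+\delta,y_j+2\delta]$. For $x\in C_n$ we have $|s_x-s_y|\le2\delta$, so $s_x\in O$ for $n$ large by (a). We also have $p_x(t)\le p_y(t)+2\delta t$ and $\psi(p_x')\le\psi(p_y'+\delta)\le\psi(\delta)$. By (b), (c) and bounded convergence,
\[
\limsup_n\,\sup_{x\in C_n}E(p_x)\le\frac12\int_0^1\big[u+t\,\psi(u'+\delta)\big]dt+\frac\delta2-\frac14\le E(u)+\frac\delta2 .
\]
The density of $m$ is at least $\kappa e^{-x/4}$ for some $\kappa>0$. Moreover $\sum_jy_j=Nu(1-\frac1N)\le N^2\int_{1-1/N}^1u=o(N^2)$, because $u$ is integrable. Therefore
\[
m^{\otimes N}(C_n)\ge(\kappa\delta e^{-\delta/2})^Ne^{-\sum_jy_j/4}=e^{-o(N^2)}.
\]
Integrating (\ref{gibbs}) over $C_n$, and letting $\delta\to0$ after $n\to\infty$, we obtain
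\begin{equation}\label{LB}
\liminf_nN^{-2}\log\big[Z_n\,\PP(s_X\in O)\big]\ge-E(u).
\end{equation}

\subsection{End of the proof of Theorem \ref{main}}\label{end}

Take $O=\V$ and $u=u_*$ in (\ref{LB}). Since $E(u_*)=0$ and $Z_n\le1$, this gives $\log Z_n=o(N^2)$. As $N\sim n$, the bounds (\ref{UB}) and (\ref{LB}) are the LDP for $-\Upsilon_n/n$ in $\V$. The paths lie in $\V$ and the rate is infinite outside $\V$. Intersecting open and closed sets with $\V$ gives the LDP in $\Dh$.\qed

\subsection{Proof of Corollary \ref{cor}}

For the first part, write $A^\circ=O\cap D$ with $O$ open in $\Dh$. Since $\Upsilon_n\in D$, it suffices to apply the theorem to $O$ and $\widehat A$. A compact subset of $D$ is closed in the Hausdorff space $\Dh$.

For the second part, the map $v\mapsto v(T)$ is continuous. A continuous map carries an LDP with good rate function to an LDP whose good rate function is the infimum over each fiber \cite[Theorem 4.2.1]{DZ}. This infimum may be restricted to $D$. Indeed, for $u\in\V$ the function
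\[
w(t)=\int_0^tu'+\Big(u(T)-\int_0^Tu'\Big){\bf 1}_{\{t\ge T\}}
\]
belongs to $D\cap\V$ and satisfies $w(T)=u(T)$, $w\le u$ and $w'=u'$ a.e. So $E(w)\le E(u)$ by (\ref{E}).\qed

\subsection{Proof of Proposition \ref{false}}

The functions $v_k=-u_*-{\bf 1}_{[1/2+1/k,\,1)}$, $k\ge3$, belong to $D$ and have $I^G(v_k)\le1/4$. They converge in $\Dh$ to $-u_*-{\bf 1}_{(1/2,\,1)}\notin D$, so they have no cluster point in $D$.

For $n\ge3$ let $\ell_n=\lfloor n/2\rfloor+1$. Let $F_n$ be the set of nonincreasing $v\in D$ which are constant on each $[\frac kn,\frac{k+1}n)$ and satisfy $v(\ell_n/n)\le v(1/2)-1$. Each $F_n$ is closed. Given $v\in D$, right-continuity provides $t>1/2$ with $v(t)>v(1/2)-1$. The neighborhood $\{w:w(t)>w(1/2)-1\}$ of $v$ misses $F_n$ as soon as $\ell_n/n\le t$. So the family $(F_n)$ is locally finite, and $F=\bigcup_nF_n$ is closed in $D$. Its elements are step functions and $\psi(0)=\infty$, so $I^G=\infty$ on $F$.

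On the other hand, $\Upsilon_n/n\in F_n$ whenever $h_{\ell_n}\le e^{-n}$. The parameters $\alpha,\gamma$ of this beta variable lie in $[\frac12,\frac n2]$, so its normalizing integral is at most $\pi$. Hence
\[
\PP(\Upsilon_n/n\in F)\ge\frac1\pi\int_0^{e^{-n}}z^{\alpha-1}(1-z)^{\gamma}\,dz\ge\frac2{\pi n}(1-e^{-n})^{n/2}e^{-n^2/2}.
\]
This proves the second assertion.\qed

\section{Proofs of Section \ref{wish}}\label{pwish}

We follow Section \ref{pgram}. The only new point is that paths may decrease, but their decreasing parts are equicontinuous. Put $E^W(u)=I^W(-u)$.

\subsection{The law of the path}

For $u\in\K$ we call $u=f-g$, with $g(t)=\int_0^t(u')^-$, the canonical decomposition; here $f\in\V$. For real $z$, both $2z^-$ and $(z^-)^2$ are at most $e^{-z}$. In particular $E^W(u)<\infty$ forces $(u')^-\in L^2(0,1)$. When $(u')^-\in L^2(0,1)$, Tonelli's theorem and $\int_0^1\J=\frac14$ give
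\begin{equation}\label{EW}
E^W(u)=\frac12\int_0^1(u+e^{-u'})\,dt-\frac38,\qquad
\int_0^1f+\frac12\int_0^1g'^2\le2E^W(u)+\frac34 .
\end{equation}
The inequality uses $\int g\le\int g'\le\frac12\int e^{-u'}$ and $g'^2\le e^{-u'}$.

We now take $N=n$ and $k_n(t)=\lfloor nt\rfloor$, and define $p_x$ and $s_x$ as before for all $x\in\R^n$. Let $X_j=-\log\big(R_j^2/(n+1)\big)$. Then $-\Xi_n/n=s_X-\epsilon_n$, where $\epsilon_n\in D$ is deterministic and $\|\epsilon_n\|_\infty\le1/n$. By (\ref{bart}), the density of $X_j$ is proportional to
\[
\exp\Big(-\tfrac12\big[(n-j+\tfrac12)x+ne^{-x}\big]\Big)\cdot\exp\big(-x/4-e^{-x}/2\big).
\]
So (\ref{gibbs}) holds for $E^W$, with $m$ the probability measure on $\R$ whose density is proportional to the last factor. Again $Z_n\le1$.

\subsection{Proof of Theorem \ref{mainW}}

\emph{Goodness.} Let $\mathcal B_c$ be the set of absolutely continuous $g$ on $[0,1]$ with $g(0)=0$ and $\int g'^2\le c$. It is equicontinuous and compact for the uniform norm. The map $(f,g)\mapsto f-g$ is continuous from $\V\times\mathcal B_c$ to $\Dh$.

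Every $u\in\K$ satisfies $u(t+\varepsilon)-u(t)\ge\int_t^{t+\varepsilon}u'$. So the proof of Lemma \ref{lsc} applies with $e^{-x}$ in place of $t\psi(x)$. It shows that
\[
E^W(f-g)\le\liminf E^W(f_k-g_k)
\]
when $f_k\to f$ a.e.\ in $\V$ and $g_k\to g$ in $\mathcal B_c$. By (\ref{EW}), with $C=2c+\frac34$, the set $\{E^W\le c\}$ is the image of a closed subset of $\V_C\times\mathcal B_{2C}$. It is therefore compact.

\emph{Upper bound.} Let $F\subset\Dh$ be closed. As in Section \ref{up}, consider a sequence of vectors $x$ with $s_x-\epsilon_n\in F$ and $E^W(p_x)\to c<\infty$. The canonical decomposition of $p_x$ is $p_{x^+}-p_{x^-}$. By (\ref{EW}) and the argument of Section \ref{up}, along a subsequence $s_{x^+}\to f$ pointwise and $p_{x^+}\to f$ a.e. Along a further subsequence, $p_{x^-}$ and $s_{x^-}$ converge uniformly to the same $g$. Then $f-g\in F$ and $E^W(f-g)\le c$. This proves (\ref{UB}) for $E^W$ and $s_X-\epsilon_n$.

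\emph{Lower bound.} Let $O\subset\Dh$ be open, and let $u=f-g\in O$ be canonically decomposed, with $E^W(u)<\infty$. The functions $g_M(t)=\int_0^t\min(g',M)$ converge uniformly to $g$, and $(f-g_M)'\ge u'$. So $\limsup_ME^W(f-g_M)\le E^W(u)$, and we may assume $0\le g'\le M$.

There is a finite set $S$ such that, for small $\delta$, the set $O$ contains $\tilde f-\tilde g$ whenever $\tilde f\in\V$, $|\tilde f-f|\le3\delta$ on $S$, $\tilde g\in\Dh$ and $\|\tilde g-g\|_\infty\le\delta$. Build $y$ from $f$ as in Section \ref{low}, and put $z_j=n\big(g(\frac jn)-g(\frac{j-1}n)\big)\in[0,M]$. Then $p_z$ and $s_z$ converge uniformly to $g$, and $p_z'\to g'$ a.e.

Take $C_n=\prod_j[y_j-z_j+\delta,\,y_j-z_j+2\delta]$. For $x\in C_n$ and $n$ large,
\[
s_x-\epsilon_n=s_{x+z}-(s_z+\epsilon_n)\in O,\qquad e^{-p_x'}\le e^{p_z'-p_y'}\le e^M .
\]
By (b), (c) and bounded convergence, $\limsup_n\sup_{C_n}E^W(p_x)\le E^W(u)+\delta/2$. On $[-M,\infty)$ the density of $m$ is at least $\kappa_Me^{-x/4}$ for some $\kappa_M>0$, so $m^{\otimes n}(C_n)\ge e^{-o(n^2)}$ as before. This proves (\ref{LB}) for $E^W$ and $s_X-\epsilon_n$. Since $E^W(u_*)=0$, we conclude as in Section \ref{end}.\qed

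\end{document}
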